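\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of Melnikov functions in higher dimensions]
{The number of zeros of Melnikov functions has no computable bound in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a polynomial Hamiltonian vector field, integrable in an open set, for which the infinitesimal Hilbert 16th problem has no effective solution. For its polynomial perturbations of degree $d$, the maximal number of nondegenerate zeros of the first Melnikov function in a fixed compact set is finite, but grows faster than every computable function of $d$. The zeros we find generate attracting invariant tori. For a second field, with closed orbits, we obtain exponentially many limit cycles. The proofs realize generating functions of Diophantine systems as Melnikov functions, by means of Jacobi theta functions.
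\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinitesimal Hilbert 16th problem}
Let $H$ be a real polynomial of degree $n+1$ in two variables and $\alpha$ a polynomial one-form of degree $d$. The limit cycles of $dH+\eps\alpha=0$ born from a nest of ovals of $H$ are controlled by the zeros of the first non-vanishing Melnikov function $M_K$. For $K=1$ this is an Abelian integral.

Varchenko \cite{Va} and Khovanskii \cite{Kh} proved that the number of its zeros is bounded in terms of $n$ and $d$. Binyamini, Novikov and Yakovenko \cite{BNY} made the bound effective, and it is in fact linear in $d$ \cite{BD}. Benditkis and Novikov \cite{BN} treated every order $K$, obtaining the bound $2^{2^{d^{O(1)}n^{O(K)}}}$. Binyamini \cite{Bi} gave effective bounds for systems of equations in periods of algebraic families, in any number of variables.

These effective results concern integrals over algebraic cycles, and a fixed order $K$. Finiteness is known much more generally. On compact sets it follows from Gabrielov's theorem \cite{Ga,FP}. The recent preprint \cite{OA} bounds the number of limit cycles of a planar polynomial field in terms of its degree, but ineffectively.

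The natural question is whether finiteness can always be made effective, as it was for Abelian integrals. In the plane this is open; as remarked in \cite{BN}, bounding $K$ already contains the center--focus problem. We show that in higher dimensions the answer is negative, even for $K=1$ and for one fixed unperturbed system.

\subsection{Melnikov functions and the main theorems}
Write $\T^m=(\R/2\pi\Z)^m$, and let $\langle\cdot\rangle$ denote the mean value over $\T^m$.

\begin{definition}\label{def:int}
A polynomial vector field $X$ on $\R^N$ is \emph{integrable with $m$ frequencies} in an open set $U$ if there are analytic coordinates $(\theta,I):U\to\T^m\times V$, with $V\subset\R^{N-m}$ open, in which $X=\sum\omega_j\,\partial/\partial\theta_j$. The $\omega_j$ are constants, linearly independent over $\mathbb Q$. The (first) \emph{Melnikov function} of a polynomial perturbation $X+\eps Y$ is the analytic map
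$$
M_Y:V\to\R^{N-m},\qquad M_Y(I)=\langle\, dI(Y)\,\rangle .
$$
A zero of $M_Y$ is \emph{nondegenerate} if the Jacobian matrix there is invertible, and \emph{stable} if all its eigenvalues have negative real parts.
\end{definition}

For $m=1$ the set $U$ is filled with closed orbits. After a change of time a nest of ovals is of this kind, and $M_Y$ is then the usual Poincar\'e integral up to a non-vanishing factor.

Fix a compact semialgebraic set $B\subset V$. Let $Z(d)$ be the supremum, over all $Y$ of degree at most $d$, of the number of nondegenerate zeros of $M_Y$ in $B$. The infinitesimal Hilbert problem for $X$ asks for a bound on $Z(d)$. Its existential form is immediate.

\begin{proposition}
$Z(d)$ is finite for every $d$.
\end{proposition}
\begin{proof}
We may take $Y$ in the unit sphere of the space of fields of degree at most $d$. Then $\{(Y,I):I\in B,\ M_Y(I)=0\}$ is a compact semianalytic set. By \cite{Ga}, its fibers over $Y$ have a uniformly bounded number of connected components.
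\end{proof}

The main result is that the effective form fails.

\begin{theorem}\label{thm:main}
There exist a polynomial vector field $X$ of degree at most $4$, integrable in an open subset of some $\R^N$, and a compact set $B$, such that for every computable function $f:\mathbb N\to\mathbb N$
$$
Z(d)>f(d)\qquad\text{for all sufficiently large }d .
$$
For each such $d$ there is a field $Y$ of degree at most $d$ such that $X+\eps Y$ has more than $f(d)$ attracting invariant tori for all small $\eps>0$. The field $X$ can be chosen Hamiltonian, with a polynomial Hamiltonian.
\end{theorem}

With a single frequency the tori are limit cycles. Here the linear bound of \cite{BD}, and every polynomial bound, fails.

\begin{theorem}\label{thm:cycles}
There is a polynomial vector field $X$ of degree at most $4$ on $\R^{35}$, integrable with one frequency in an open set, and a compact set $B$, such that
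$$
Z(d)\ge 3^{d-11}\qquad\text{for all } d\ge 11 .
$$
For a suitable $Y$ of degree at most $d$ and all small $\eps>0$, the field $X+\eps Y$ has at least $3^{d-11}$ attracting hyperbolic limit cycles. The same holds for a polynomial Hamiltonian field on $\R^{70}$.
\end{theorem}

The construction has three further consequences. The first concerns the analogue of the tangential center problem. The last shows that the effective theory of Noetherian functions of \cite{Bi} cannot be closed under integration.

\begin{corollary}\label{cor}
Let $X$ and $B$ be the data constructed for Theorem~\ref{thm:main}.
\begin{enumerate}
\item There are polynomial fields $Y_0,Y_1$ and an analytic arc $\Gamma\subset B$ with the following property. No algorithm decides, given a polynomial $g$ with integer coefficients, whether $M_{Y_0+gY_1}$ vanishes identically on $\Gamma$.
\item If ZFC is consistent, there is a degree $d_0$ such that, for every explicit integer $A$, the inequality $Z(d_0)\le A$ is unprovable in ZFC.
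\item There is a Noetherian function on a compact box whose integral over some of the variables is definable in no effectively o-minimal expansion of the real field.
\end{enumerate}
\end{corollary}

We do not settle the planar question. Theorem~\ref{thm:main} uses several frequencies and non-algebraic first integrals. We do not know whether $Z(d)$ always has a computable bound when $m=1$.

\subsection{Theta functions and arithmetic motivation}
As in the circle method, the integral of a product of theta functions over a torus counts the integer solutions of a system of quadratic equations. By Matiyasevich's theorem such systems encode arbitrary computations. Theta functions satisfy polynomial differential equations, so one may hope that these integrals are Melnikov functions.

There are two obstacles. First, the theta function is periodic but the neighboring solutions of its differential system are not, so the torus does not belong to an integrable family. We replace the real periods by contractible complex contours, at the cost of a logarithmic kernel. Along these contours every solution closes up. Second, the perturbation must single out the theta function among all solutions, although no algebraic equation does so. We achieve this on average, using the Cauchy formula. The result is a Melnikov function whose only nontrivial component along a curve is $c\sin(2\pi h\zeta)$, where $\zeta$ is the parameter of the curve and $h$ is the running time of a prescribed Turing machine.

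The closest earlier result known to us is due to Bobie\'nski and \.Zo\l\k{a}dek \cite{BZ}. They showed that in higher dimensions the Poincar\'e--Pontryagin function of a field of fixed degree can have arbitrarily many zeros as the coefficients vary. Here the unperturbed field is fixed and a bound exists, but it is not computable.

The transfer of Diophantine undecidability to analysis is classical; see \cite[Chapter~9]{Ma} and \cite{DL}. It usually involves unbounded domains or formal series, whereas our problem is analytic and compact. The non-computability of the number of periodic orbits in \cite{GZ} concerns its dependence on real input data, not a function of the degree. The use of the Pell equation to make a Hadamard product of theta series lacunary goes back, to our knowledge, to Lipshitz and Rubel \cite{LR}. Closing all orbits by means of a contractible loop is the mechanism behind the composition condition for Abel equations \cite{AL}.

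Section~\ref{sec:known} recalls the two results we use. The integrable system is constructed in Section~\ref{sec:constr}, and its Melnikov functions are computed in Section~\ref{sec:prop}. Section~\ref{sec:proofs} contains the proofs of the theorems.

\section{Averaging and Diophantine sets}\label{sec:known}

\subsection{Bogolyubov's theorem}
All our perturbations satisfy $d\theta(Y)=0$. The perturbed system then has the standard form $\dot\theta=\omega$, $\dot I=\eps\,dI(Y)$, to which the following theorem applies.

\begin{theorem}[{\cite{BM}, \cite[Chapters V and VII]{Ha}}]\label{thm:av}
Suppose that $d\theta(Y)=0$ and that $I^*$ is a stable zero of $M_Y$. Then for all small $\eps>0$ the field $X+\eps Y$ has an attracting invariant torus $I=\phi_\eps(\theta)$, and $\phi_\eps\to I^*$ uniformly as $\eps\to0$. For $m=1$ this torus is a hyperbolic limit cycle.
\end{theorem}

\subsection{Diagonal systems}
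\begin{definition}
A \emph{diagonal system} is a map $Q=(Q_1,\dots,Q_m):\Z^s\to\Z^m$ of the form
\begin{equation}\label{eq:Q}
Q_j(n)=\sum_{l=1}^s\bigl(a_{jl}n_l+b_{jl}n_l^2\bigr),\qquad a_{jl},b_{jl}\in\Z .
\end{equation}
\end{definition}

\begin{theorem}[Matiyasevich \cite{Ma}]\label{thm:mrdp}
Every recursively enumerable subset of $\Z^2$ is the projection of the set of integer zeros of a polynomial with integer coefficients.
\end{theorem}

For an integer $\nu=2^a(2b+1)\ge1$, let $h(\nu)\in\{1,2,\dots,\infty\}$ be the number of steps made by the $a$-th Turing machine on the input $b$. Let $\be_1,\dots,\be_m$ be the standard basis vectors.

\begin{lemma}\label{lem:dioph}
There are a diagonal system $Q$ with $Q_1(n)=n_1-n_2$ and a vector $k^0\in\Z_{\ge0}^m$ such that, for every $\nu\ge1$, the system
\begin{equation}\label{eq:univ}
Q(n)=k^0+\nu\,\be_m
\end{equation}
has an integer solution if and only if $h(\nu)<\infty$. Every solution has $n_1=h(\nu)$.
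\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:mrdp} to the set of pairs $(\nu,h(\nu))$ with $h(\nu)<\infty$. Introduce an unknown for each intermediate result in the evaluation of the polynomial. This gives an equivalent system of equations of the forms $x=\mathrm{const}$, $x+y=w$ and $xy=w$. Replace each equation $xy=w$ by the pair
$$
x+y-u=0,\qquad u^2-x^2-y^2-2w=0,
$$
where $u$ is a new unknown.

Let $n_2$ be the unknown that stands for $h(\nu)$. Add a new unknown $n_1$, and take $n_1-n_2=0$ as the first equation. As the last equation, require that the unknown standing for the first member of the pair equal $\nu$. Finally, change signs to make all right-hand sides nonnegative.
\end{proof}

\section{Construction of the integrable system}\label{sec:constr}

\subsection{The heat system}
Let
$$
\vartheta(x,t)=\sum_{n\in\Z}e^{nx+n^2t},\qquad \operatorname{Re}t<0,
$$
so that $\partial_t\vartheta=\partial_x^2\vartheta$. We write the classical differential equations of this function as a pair of commuting vector fields.

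On $\C^6$ with coordinates $(\vartheta,p_1,p_2,p_3,p_4,\eta)$, put
$$
p_5=-12(p_2+\eta)p_3,\qquad q=p_2+p_1^2 .
$$
Define polynomial vector fields $S$ and $T$ by
\begin{align*}
S\vartheta&=p_1\vartheta, & Sp_j&=p_{j+1}, & S\eta&=0,\\
T\vartheta&=q\vartheta, & Tp_j&=S^jq, & T\eta&=\tfrac13\bigl(p_4+6p_2^2+12\eta p_2\bigr),
\end{align*}
where $j=1,\dots,4$.

\begin{lemma}\label{lem:heat}
The fields $S$ and $T$ have degree at most $3$ and commute. There is a holomorphic function $\eta(t)$ such that the map
$$
w(x,t)=\bigl(\vartheta,\ \partial_x\log\vartheta,\ \dots,\ \partial_x^4\log\vartheta,\ \eta\bigr)
$$
satisfies $\partial_xw=S(w)$ and $\partial_tw=T(w)$ wherever $\vartheta\ne0$.
\end{lemma}

\begin{proof}
Direct differentiation gives
\begin{align*}
Sq&=p_3+2p_1p_2, & S^2q&=p_4+2p_2^2+2p_1p_3,\\
S^3q&=p_5+6p_2p_3+2p_1p_4, & S^4q&=Sp_5+6p_3^2+8p_2p_4+2p_1p_5,\\
Sp_5&=-12p_3^2-12(p_2+\eta)p_4, & S^2p_5&=-36p_3p_4-12(p_2+\eta)p_5,
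\end{align*}
and $S^5q=S^2p_5+20p_3p_4+10p_2p_5+2p_1Sp_5$. The degree bound follows. Substituting these expressions, we find that the terms containing $p_1$ cancel and that
\begin{equation}\label{eq:key}
S^5q+12(p_2+\eta)S^3q+12p_3S^2q=-4p_3\bigl(p_4+6p_2^2+12\eta p_2\bigr)=-12p_3\,T\eta .
\end{equation}

The commutator $[S,T]$ annihilates $\vartheta,p_1,p_2,p_3$ by the definitions. It annihilates $\eta$ because $3ST\eta=p_5+12(p_2+\eta)p_3=0$. It annihilates $p_4$ by \eqref{eq:key}.

Now let $p_j=\partial_x^j\log\vartheta$. As a function of $x$, $-p_2$ is elliptic with periods $2\pi i$ and $2t$. It has one pole $x_0$ in a period parallelogram, with principal part $(x-x_0)^{-2}$. Hence $-p_2=\wp(x-x_0)+\eta(t)$ for some $\eta(t)$. The equation $\wp'''=12\wp\wp'$ becomes
\begin{equation}\label{eq:wp}
\partial_xp_4=-12(p_2+\eta)p_3 .
\end{equation}
This shows that $\eta$ is holomorphic and that $\partial_xw=S(w)$.

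The heat equation gives $\partial_t\log\vartheta=q$, and so $\partial_tp_j=S^jq$. Differentiate \eqref{eq:wp} in $t$ and compare with \eqref{eq:key}. Since $p_3\not\equiv0$, we get $\eta'=T\eta$.
\end{proof}

\subsection{Theta functions of a diagonal system}
Fix a diagonal system \eqref{eq:Q} and a number $R\ge4$. For $\tau\in\C^m$ and $l=1,\dots,s$, put
$$
w_l(\tau)=w\Bigl(2\pi i\sum_ja_{jl}\tau_j,\ -R+2\pi i\sum_jb_{jl}\tau_j\Bigr).
$$
The first component of $w_l$ is
\begin{equation}\label{eq:Theta}
\Theta_l(\tau)=\sum_{n\in\Z}e^{-Rn^2}\exp\Bigl(2\pi i\sum_j\tau_j\,(a_{jl}n+b_{jl}n^2)\Bigr).
\end{equation}
As $R\to\infty$, this series tends to $1$ uniformly on the polydisc $\{|\tau_j|\le2\}$. We fix $R$ so large that all $\Theta_l$ are holomorphic and nonzero near this polydisc. Then the $w_l$ are holomorphic there, and
$$
\partial w_l/\partial\tau_j=\xi_{jl}(w_l),\qquad\text{where }\ \xi_{jl}=2\pi i\,(a_{jl}S+b_{jl}T).
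$$

\subsection{The Pfaffian system}
The independent variables are $z=(z_1,\dots,z_m)$ and $\zeta$. The dependent variables are $W=(u,v,\kappa)$, where
$$
u\in\C^6,\qquad v=(v_2,\dots,v_s,E,F,L),\qquad \kappa\in\C,
$$
with $v_l\in\C^6$ and $E,F,L\in\C^m$. Writing $\partial_j=\partial/\partial z_j$, consider the system
\begin{equation}\label{eq:pf}
\begin{aligned}
&\partial_ju=\xi_{j1}(u), &&\partial_\zeta u=\xi_{11}(u), &&\partial_jv_l=\xi_{jl}(v_l),\\
&\partial_jE_j=-2\pi iE_j, &&\partial_jF_j=2z_jF_j^2, &&\partial_jL_j=4F_j,\\
&\partial_1\kappa=-\zeta\kappa^2, &&\partial_\zeta\kappa=-z_1\kappa^2, &&
\end{aligned}
\end{equation}
in which all derivatives not listed are zero. Abbreviate it as
$$
\partial_jW=\Xi_j(z,\zeta,W),\qquad \partial_\zeta W=\Xi_0(z,\zeta,W).
$$
The polynomials $\Xi_0,\dots,\Xi_m$ have degree at most $3$.

The system is completely integrable. For the blocks $u$ and $v_l$ this is Lemma~\ref{lem:heat}. The variables $E_j,F_j,L_j$ depend on $z_j$ alone. The general solution for $\kappa$ is $1/\kappa=\mathrm{const}+\zeta z_1$.

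There is a distinguished solution $W^*(z,\zeta)$, given by
\begin{equation}\label{eq:star}
\begin{gathered}
u=w_1(z+\zeta\be_1),\qquad v_l=w_l(z),\qquad \kappa=\frac1{1+\zeta z_1},\\
E_j=e^{-2\pi iz_j},\qquad F_j=\frac1{4-z_j^2},\qquad L_j=\log\frac{2+z_j}{2-z_j}.
\end{gathered}
\end{equation}
It is holomorphic near the closure of the polydisc
$$
\Pi=\{|z_j|<3/2,\ |\zeta|<1/4\}.
$$
Denote its value at the origin by $W_*=(u_*,v_*,1)$.

Let $\mathcal B$ be a small ball centered at $W_*$. By the Frobenius theorem and continuous dependence on initial data, each $W_0=(u_0,v_0,\kappa_0)\in\mathcal B$ is the value at the origin of a unique solution $W(z,\zeta;W_0)$ holomorphic on $\Pi$. Distinct solutions have disjoint graphs, and the matrix $\partial W/\partial W_0$ is invertible. Thus $(z,\zeta,W_0)$ are holomorphic coordinates on the union of the graphs.

\subsection{The vector field}
From now on $\zeta$ is real. The phase space is the real vector space with coordinates $(z,\zeta,W)$. Its dimension is
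$$
N=8m+12s+3 .
$$
Choose positive numbers $\omega_1,\dots,\omega_m$ linearly independent over $\mathbb Q$, for instance square roots of distinct primes. Define $X$ by
\begin{equation}\label{eq:X}
\dot z_j=i\omega_jz_j,\qquad \dot\zeta=0,\qquad \dot W=\sum_{j=1}^m i\omega_jz_j\,\Xi_j(z,\zeta,W).
\end{equation}
This is a real polynomial vector field of degree at most $4$. It is tangent to the graphs of solutions of \eqref{eq:pf}, so $W_0$ is a first integral.

Write $z_j=\rho_je^{i\theta_j}$ and $\sigma=1/\kappa_0-1$. Let $U$ be the set where $1/2<\rho_j<3/2$, $|\zeta|<1/4$ and $W_0\in\mathcal B$. Then $X$ is integrable with $m$ frequencies in $U$, with angles $\theta$ and with
$$
I=(\rho,\sigma,v_0,u_0,\zeta).
$$
Let $\Gamma\subset V$ be the arc formed by the points
$$
I(\zeta)=\bigl((1,\dots,1),\,0,\,v_*,\,u_*,\,\zeta\bigr),\qquad 0\le\zeta\le1/8 .
$$
The torus over $I(\zeta)$ is the graph of $W^*(\cdot,\zeta)$ over $\{|z_j|=1\}$. For $B$ we take any compact semialgebraic neighborhood of $\Gamma$ in $V$.

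\section{Properties of the system}\label{sec:prop}

\subsection{Reduction to a scalar function}
Let $Y_1$ be the field $\dot z=0$, $\dot\zeta=1$, $\dot W=\Xi_0$. Let $Y_0=Y'+Y''$, where $Y'$ is the field
$$
\dot z_j=(1-|z_j|^2)z_j,\qquad\dot\zeta=0,\qquad\dot W=\sum_j(1-|z_j|^2)z_j\,\Xi_j,
$$
and $Y''$ is the field
$$
\dot z=0,\quad\dot\zeta=0,\quad
\dot u=\bar\kappa\,(u_*-u),\quad \dot v=v_*-v,\quad \dot\kappa=\kappa-(1+\zeta z_1)\kappa^2 .
$$
For a real polynomial $g$ on the phase space, put $Y^g=Y_0+gY_1$. Its degree is at most $\max(6,\deg g+3)$, and $d\theta(Y^g)=0$. Define
$$
\mu_g(\zeta)=\bigl\langle\, g\bigl(z,\zeta,W^*(z,\zeta)\bigr)\,\bigr\rangle,\qquad z_j=e^{i\theta_j}.
$$

\begin{proposition}\label{prop:red}
We have $M_{Y^g}(I(\zeta))=(0,\dots,0,\mu_g(\zeta))$. The eigenvalues of the Jacobian matrix of $M_{Y^g}$ at $I(\zeta)$ are $-2$, $-1$ and $\mu_g'(\zeta)$. In particular, if $\mu_g(\zeta)=0$ and $\mu_g'(\zeta)<0$, then $I(\zeta)$ is a stable zero.
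\end{proposition}

\begin{proof}
The fields $Y'$ and $gY_1$ are tangent to the graphs of solutions of \eqref{eq:pf}, so they preserve $W_0$. They contribute $\rho_j(1-\rho_j^2)$ to the $\rho_j$-component of $M_{Y^g}$, and $\langle g\rangle$ to the $\zeta$-component. The field $Y''$ preserves $z$ and $\zeta$. We compute its contribution to the remaining three components.

Since $\sigma=1/\kappa-1-\zeta z_1$, we have $d\sigma(Y'')=-\sigma$.

The block $v$ of a solution depends only on $z$ and $v_0$. Put $J_v=\partial v/\partial v_0$. Then
$$
dv_0(Y'')=J_v^{-1}(v_*-v).
$$
For fixed $v_0$ this is a holomorphic function of $z$ on the polydisc $\{|z_j|<3/2\}$. Its mean over a torus $\{|z_j|=\rho_j\}$ is its value at $z=0$, which is $v_*-v_0$.

Similarly, with $J_u=\partial u/\partial u_0$,
$$
du_0(Y'')=\bar\kappa\,J_u^{-1}(u_*-u).
$$
Suppose that all $\rho_j=1$ and $\sigma=0$. Since $\zeta$ is real,
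$$
\bar\kappa=\frac1{1+\zeta\bar z_1}=\frac{z_1}{z_1+\zeta}.
$$
By the Cauchy formula, the mean of $du_0(Y'')$ is the value of the holomorphic function $J_u^{-1}(u_*-u)$ at $z=-\zeta\be_1$. By \eqref{eq:pf} we have $\partial_\zeta u=\partial_1u$, so $u$ depends on $(z,\zeta)$ only through $z+\zeta\be_1$. Hence at $z=-\zeta\be_1$ we have $u=u_0$ and $J_u=\mathrm{Id}$. The mean is therefore $u_*-u_0$, for every $\zeta$.

This gives the value of $M_{Y^g}$ on $\Gamma$. It also shows that the Jacobian matrix at $I(\zeta)$ is block triangular in the order $\rho,\sigma,v_0,u_0,\zeta$. The diagonal blocks are $-2\,\mathrm{Id}$, $-\mathrm{Id}$, $-\mathrm{Id}$, $-\mathrm{Id}$ and $\mu_g'(\zeta)$.
\end{proof}

\subsection{Counting solutions}
Put $\ell(n)=a_{11}n+b_{11}n^2$. This is the contribution of the first unknown to the first equation of $Q$. For $k\in\Z^m_{\ge0}$ write $|k|=\sum k_j$.

\begin{proposition}\label{prop:count}
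For every $k\in\Z_{\ge0}^m$ and every real polynomial $P$ in one variable, there is a real polynomial $g$ such that
$$
\deg Y^g\le |k|+2\deg P+s+2m+3
$$
and
\begin{equation}\label{eq:mu}
\mu_g(\zeta)=\sum_{n\in\Z^s:\ Q(n)=k}P\bigl(\ell(n_1)\bigr)\,e^{-R(n_1^2+\dots+n_s^2)}\,\sin\bigl(2\pi\ell(n_1)\zeta\bigr).
\end{equation}
For $P=1$ the polynomial $g$ has integer coefficients and is computable from $k$.
\end{proposition}

\begin{proof}
Let $\vartheta_1,\vartheta_2,\dots,\vartheta_s$ be the first coordinates of $u,v_2,\dots,v_s$. Regard $\Delta=a_{11}S+b_{11}T$ as a derivation acting on polynomials in $u$. It raises degrees by at most $2$. Put
$$
G=\bigl(P(\Delta)\vartheta_1\bigr)\,\vartheta_2\cdots\vartheta_s\prod_{j=1}^mE_j^{k_j}\,z_j\bar L_j,
\qquad g=\operatorname{Im}G .
$$
Then $\deg g\le2\deg P+s+|k|+2m$, which gives the degree bound. The last assertion is also clear.

On the unit circle, the function $L_j$ of \eqref{eq:star} satisfies
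$$
\bar L_j=\log\frac{z_j+1/2}{z_j-1/2}=\int_{-1/2}^{1/2}\frac{d\tau}{z_j-\tau}.
$$
So for any $f$ holomorphic near the closed unit polydisc, the Cauchy formula gives
$$
\Bigl\langle f(z)\prod_jz_j\bar L_j\Bigr\rangle=\int_{[-1/2,1/2]^m}f(\tau)\,d\tau .
$$
Along $w_1$ the derivation $\Delta$ acts as $(2\pi i)^{-1}\partial/\partial\tau_1$. Therefore the mean of $G$ on the graph of $W^*$ equals
\begin{equation}\label{eq:int}
\int_{[-1/2,1/2]^m}\Bigl[P\Bigl(\frac1{2\pi i}\frac{\partial}{\partial\tau_1}\Bigr)\Theta_1\Bigr](\tau+\zeta\be_1)\;\Theta_2(\tau)\cdots\Theta_s(\tau)\,e^{-2\pi i\,k\cdot\tau}\,d\tau .
\end{equation}

Insert the absolutely convergent series \eqref{eq:Theta}. The term indexed by $n\in\Z^s$ is
$$
P\bigl(\ell(n_1)\bigr)\,e^{-R(n_1^2+\dots+n_s^2)}\,e^{2\pi i\ell(n_1)\zeta}\,e^{2\pi i\,\tau\cdot(Q(n)-k)} .
$$
Its integral vanishes unless $Q(n)=k$. Taking imaginary parts gives \eqref{eq:mu}.
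\end{proof}

\subsection{Hamiltonian form}
\begin{lemma}\label{lem:ham}
Let $X$ be integrable with $m$ frequencies in $U\subset\R^N$. Then the Hamiltonian field of the polynomial $H(x,p)=p\cdot X(x)$ on $\R^{2N}$ is integrable with $m$ frequencies in $U\times\R^N$.

Let $Y$ be a field of degree $d\ge1$ with $d\theta(Y)=0$, and let finitely many stable zeros $I^*$ of $M_Y$ be given. Then there is a field $\widetilde Y$ of degree at most $d$ on $\R^{2N}$, with $d\theta(\widetilde Y)=0$, for which the points $(I^*,0)$ are stable zeros of $M_{\widetilde Y}$.
\end{lemma}

\begin{proof}
The coordinates $(\theta,I)$ lift to canonical coordinates $(\theta,I,p_\theta,p_I)$ on $T^*U=U\times\R^N$. In them $H=\omega\cdot p_\theta$. So the Hamiltonian field is $\sum\omega_j\partial/\partial\theta_j$, with first integrals $(I,p_\theta,p_I)$.

Let $\widetilde Y$ be the Hamiltonian field of $p\cdot Y(x)$ minus $\lambda\sum p_i\,\partial/\partial p_i$. The change of coordinates is linear on the fibers, so the last term keeps its form. The $I$-component of $M_{\widetilde Y}$ is $M_Y(I)$. The remaining components are $(C(I)-\lambda)(p_\theta,p_I)$, where the matrix $C(I)$ does not depend on $\lambda$. It remains to take $\lambda$ large.
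\end{proof}

For the Hamiltonian field we take as compact set the product of $B$ and a closed ball centered at $0$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cycles}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the construction to the system $Q$ of Lemma~\ref{lem:dioph}. Here $\ell(n_1)=n_1$. Put $C_0=|k^0|+s+2m+3$.

Let $g_\nu$ be the polynomial of Proposition~\ref{prop:count} for $P=1$ and $k=k^0+\nu\be_m$. Then $\deg Y^{g_\nu}\le\nu+C_0$, and
\begin{equation}\label{eq:sin}
\mu_{g_\nu}(\zeta)=
\begin{cases}
c_\nu\sin\bigl(2\pi h(\nu)\zeta\bigr)&\text{if }h(\nu)<\infty,\\
0&\text{if }h(\nu)=\infty .
\end{cases}
\end{equation}
The constant $c_\nu$ is the sum of $e^{-R(n_1^2+\dots+n_s^2)}$ over the solutions of \eqref{eq:univ}, so it is positive.

In the first case, $\mu_{g_\nu}$ vanishes with negative derivative at the points
$$
\zeta=\frac{j+1/2}{h(\nu)},\qquad 0\le j<\lfloor h(\nu)/8\rfloor .
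$$
By Proposition~\ref{prop:red}, these points give stable zeros on $\Gamma$. Hence
\begin{equation}\label{eq:low}
Z(\nu+C_0)\ge\lfloor h(\nu)/8\rfloor\qquad\text{whenever }h(\nu)<\infty .
\end{equation}

Now let $f$ be computable. We may assume that it is nondecreasing. Choose a machine, with number $a$, that halts on every input $b$ after at least $8f(b^2)+8$ steps. Given $d$, put $b=\lceil\sqrt d\,\rceil$ and $\nu=2^a(2b+1)$. For large $d$ we have $\nu+C_0\le d$. So $Y^{g_\nu}$ has degree at most $d$, and its Melnikov function has at least $f(b^2)+1>f(d)$ stable zeros in $B$.

By Theorem~\ref{thm:av}, these zeros generate distinct attracting invariant tori for all small $\eps>0$. Lemma~\ref{lem:ham} gives the Hamiltonian version.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Take $m=1$, $s=2$, $Q(n)=n_1^2-2n_2^2$ and $k=1$. Then $N=35$ and $\ell(n_1)=n_1^2$.

The solutions of $Q(n)=1$ are the pairs $(\pm x_j,\pm y_j)$, where $x_j+y_j\sqrt2=(3+2\sqrt2)^j$ and $j\ge0$. The numbers $N_j=x_j^2$ satisfy $N_{j+1}\ge9N_j$, and so $N_j\ge9^j$.

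For $r\ge1$, apply Proposition~\ref{prop:count} with $P(t)=\prod_{j<r}(t-N_j)$. We get $\deg Y^g\le2r+8$ and
$$
\mu_g(\zeta)=\sum_{j\ge r}c_j\sin(2\pi N_j\zeta),\qquad c_j=4P(N_j)\,e^{-R(N_j+y_j^2)}>0 .
$$

The first term dominates. For $j>r$ we have
$$
P(N_j)\le N_j^{r},\qquad P(N_r)\ge1,\qquad y_j\ge y_r,\qquad N_j-N_r\ge N_j/2 .
$$
Also $j\le\log N_j$, so $N_j^{\,j}\le e^{(\log N_j)^2}\le e^{N_j}$. Since $R\ge4$,
$$
\sum_{j>r}\frac{N_jc_j}{c_r}\le\sum_{j>r}N_j^{\,j}\,e^{-2N_j}\le\sum_{j>r}e^{-N_j}<\frac1{10}.
$$
Thus $\mu_g/c_r$ differs from $\sin(2\pi N_r\zeta)$ by less than $1/10$, and the derivatives differ by less than $2\pi/10$.

Consider the intervals
$$
j+\tfrac13\le N_r\zeta\le j+\tfrac23,\qquad 0\le j<\lfloor N_r/8\rfloor .
$$
On each of them $\sin(2\pi N_r\zeta)$ falls from $\sqrt3/2$ to $-\sqrt3/2$, with derivative at most $-\pi N_r$. So each contains a zero of $\mu_g$ with negative derivative. By Proposition~\ref{prop:red}, $M_{Y^g}$ has at least $\lfloor9^r/8\rfloor$ stable zeros on $\Gamma$.

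For $d\ge11$ take $r=\lfloor(d-8)/2\rfloor$. Then $2r+8\le d$ and $\lfloor9^r/8\rfloor\ge3^{d-11}$. Theorem~\ref{thm:av} and Lemma~\ref{lem:ham} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) By Proposition~\ref{prop:red} and \eqref{eq:sin}, the Melnikov function of $Y_0+g_\nu Y_1$ vanishes on $\Gamma$ if and only if $h(\nu)=\infty$. An algorithm for this question would solve the halting problem.

(2) Let $\nu$ encode a search for a contradiction in ZFC, and put $d_0=\nu+C_0$. Suppose that ZFC proves $Z(d_0)\le A$. By \eqref{eq:low}, it proves that the search either stops within $8A+8$ steps or never stops. If ZFC is consistent, a finite computation excludes the first alternative. Then ZFC proves its own consistency, contrary to G\"odel's second theorem.

(3) We recall the definition from \cite{Bi}. In an effectively o-minimal structure every definable set has an integer format. Boolean operations, products and projections raise the format by at most one. The number of components of a definable subset of $\R$ is bounded by a primitive recursive function of its format.

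Consider the function
$$
\operatorname{Im}\frac{\Theta_1(\tau+\zeta\be_1)\,\Theta_2(\tau)\cdots\Theta_s(\tau)\,e^{-2\pi i\,k^0\cdot\tau}}{1-t\,e^{-2\pi i\tau_m}}
$$
on the real box $|\tau_j|\le1/2$, $0\le\zeta\le1/8$, $|t|\le1/2$. It is Noetherian: by Lemma~\ref{lem:heat}, it lies in a finitely generated algebra of analytic functions closed under differentiation. Let $\Psi(\zeta,t)$ be its integral over $\tau$. By \eqref{eq:int},
$$
\partial_t^\nu\Psi(\zeta,0)=\nu!\,\mu_{g_\nu}(\zeta).
$$

Suppose that $\Psi$ is definable in an effectively o-minimal structure. Passing from a function to its derivative raises the format by a bounded amount. So the zero set of $\mu_{g_\nu}$ in $[0,1/8]$ has format $O(\nu)$. When $h(\nu)<\infty$, this set has at least $h(\nu)/4$ components by \eqref{eq:sin}. All finite running times would then have a computable bound in terms of $\nu$, which would solve the halting problem.
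\end{proof}

\end{document}
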